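\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{Federated Heavy Hitter Recovery by Ignoring Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that users arrive in rounds of $n$, each holding at most $m$ samples, and that a server sees only the sum of the messages in each round. Gasc\'on, Kairouz, Sun and Suresh proved that $\tilde O(mn/\tau)$ bits per user suffice to recover the $\tau$-heavy hitters efficiently, with only logarithmic dependence on the number of rounds. Their proof rests on the decoding guarantee of invertible Bloom lookup tables. We give a proof that takes under a page and uses no outside result. Each user writes random samples into random slots, the server ignores every slot with more than one writer, and the items seen often enough are reported. There is no hashing and no sparse recovery. We also obtain the matching lower bound from a one-paragraph counting argument.
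\end{abstract}

\section{Motivation}
\label{sec:motivation}

Secure summation lets a server learn the sum of vectors held by a group of users without seeing the individual vectors \citep{bonawitz17,bell20}. A basic application is to find the popular items in a domain, such as that of all URLs, which is much too large to enumerate. A large population is served in several rounds, with one sum per round.

\paragraph{Heavy hitters over many rounds.}
An item can be popular overall and yet rare in every round, so one might expect the message length to grow quickly with the number of rounds $R$. The main theorem of \citet[Theorem~1]{gkss23} shows that it does not. With $n$ users per round and at most $m$ samples per user, messages of $\tilde O(mn/\tau)$ bits are enough to find the items of total count at least $\tau$, and they can be decoded in nearly linear time.

Their protocol subsamples the data and then recovers each round's subsample \emph{exactly}, using an invertible Bloom lookup table (IBLT). The analysis shows that heavy items survive the subsampling, that no round exceeds the capacity of its table, that every table decodes, and that a majority vote over repetitions removes the remaining errors. The decoding step is imported from \citet{gm11}, where it is proved by analyzing a peeling process on a random hypergraph.

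\paragraph{Our contributions.}
We prove the same theorem without exact recovery. The task only asks the server to tell count $\tau$ from count $\tau/10$, so it can afford to lose a third of the subsample. Collisions therefore need to be detected but never resolved, and a counter detects them. In the resulting protocol, the number of times the server sees an item is a sum of independent Bernoulli variables, and two one-line tail bounds finish the proof.

We also give a direct proof of the matching lower bound \citep[Theorem~2]{gkss23}. The results of that paper on approximate histograms concern a different task and are not treated here.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:results} explains the idea and its sources. Section~\ref{sec:ahh} contains the theorems and the protocol. Complete proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

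\section{Problem setup and preliminaries}
\label{sec:prelim}

We use the model of \citet{gkss23}. The users form disjoint groups $B_1,\dots,B_R$ of size $n$, one for each round. Items come from a domain of size $d\ge2$, which we identify with $\ZZ_d$. User $i$ holds $m_i\le m$ samples, possibly none, of which $h_i(x)$ are equal to $x$. The count of $x$ in round $r$ and its total count are
\[
  h^{(r)}(x)=\sum_{i\in B_r}h_i(x),
  \qquad
  h(x)=\sum_{r\in[R]}h^{(r)}(x).
\]
The data are arbitrary. Note that $\sum_x h(x)\le mnR$.

\paragraph{$\tau$-heavy hitter.}
Call $x$ \emph{heavy} if $h(x)\ge\tau$ and \emph{light} if $h(x)\le\tau/10$. With probability at least $1-\beta$, the server must output a set $H$ that contains every heavy item and no light item. We assume $0<\beta<1$ and $0<\tau\le mnR$; for larger $\tau$ the empty set is always correct.

\paragraph{Linear sketching.}
Each user $i\in B_r$ applies a randomized map to $h_i$ to get a message $Y_i$ in a finite ring $G_r$. The server receives only the sums $Y^{(r)}=\sum_{i\in B_r}Y_i$. Shared randomness is allowed. The protocol costs $\ell$ bits per user if $|G_r|\le2^\ell$ for all $r$. It is \emph{interactive} if the maps may depend on the sums from earlier rounds, and \emph{non-interactive} otherwise.

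\paragraph{Running time.}
A user's samples are stored in an array. A word operation, a biased coin flip and the choice of a uniform index each take unit time. Encoding time is measured per user and decoding time per round, as it must be for a bound of $\tilde O(mn/\tau)$, since the output alone can have about $mnR/\tau$ items. The notation $\tilde O$ hides logarithmic factors in the parameters, including $d$ and $1/\beta$.

\section{Results and technique}
\label{sec:results}

Table~\ref{tab:results} compares the two protocols. Ours gives the same guarantee, needs only private randomness, and saves a factor of $\log^2R$ over the parameters chosen by \citet{gkss23}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
Protocol & Cells per user & Shared randomness & Decoding\\ \hline
\citet{gkss23} & $O\big(\frac{mn}{\tau}\,k\log^2R\big)$ & hash functions & peeling, then majority vote\\ \hline
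Algorithm~\ref{alg:slots} & $O\big(\frac{mn}{\tau}\,k\big)$ & none & counting\\ \hline
\end{tabular}
\caption{Non-interactive protocols for $\tau$-heavy hitter, for $\tau\le mn$ and $R\ge2$. Here $k=\Theta\big(\log\frac{10mnR}{\tau\beta}\big)$, and a cell has logarithmically many bits.}
\label{tab:results}
\end{table}

\subsection{Our technique - random slots with collision detection}

In an IBLT or a count sketch, the position of a sample is a hash of its value. All copies of an item in a round land together, so they are recovered together or lost together. We let each user choose positions with fresh coins instead. A message consists of $w$ slots, and in each slot a user either stays silent or writes one random sample. The server reads the slots with exactly one writer.

This choice does two things. First, a written sample is read with probability between $2/3$ and $1$, whatever the other users hold. Collisions thus change the sampling rate by a bounded factor, which the gap between heavy and light items absorbs. Second, all $wR$ slots are independent. A round has no capacity to exceed and no decoder that can fail, so there is no good event to establish for every round. The number of rounds enters only in the final union bound over items.

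\subsection{Related work}

The closest work is that of \citet{gkss23}, whose proof is the only earlier one we know. The theorem is theirs, as is the insight that local subsampling at rate about $1/\tau$ keeps errors from accumulating over rounds. They note that other samplers, and other structures that list their contents, could be substituted in their protocol. Our observation is that the listing guarantee can be dropped altogether.

The ingredients we use are classical. Transmitting at random and losing the collisions is slotted ALOHA \citep{abramson70,roberts75}. Writing into slots of a securely summed table appears in anonymous messaging \citep{chaum88,riposte15}. A cell holding a count and a sum of keys, readable when the count is one, is the building block of the IBLT itself \citep{gm11}. Isolating a single element by subsampling is a standard way to sample from a dynamic stream \citep{fis05}. Our protocol is also in the spirit of the simulate-and-infer strategy of \citet{act20}, in which the server obtains samples by rejection and then runs a centralized algorithm. Sampling followed by thresholding is used for private federated heavy hitters by \citet{zhu20} and \citet{bc22}.

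Frequency estimation under secure summation is studied by \citet{chen23}, who prove upper and information-theoretic lower bounds for one round, and by \citet{wu23} for many rounds. Both use count sketches. More recently, \citet{yf26} study sparse histogram aggregation under $\ell_1$ error, in a model where the server sees the individual messages.

\section{Approximate heavy hitter from random slots}
\label{sec:ahh}

The protocol has three parameters: a vote threshold $k$, a number of slots $w$, and a writing rate $p$. We set
\begin{equation}\label{eq:params}
  k=\Big\lceil5\ln\frac{10mnR}{\tau\beta}\Big\rceil,
  \qquad
  w=\Big\lceil\frac{9kmn}{\tau}\Big\rceil,
  \qquad
  p=\frac{3k}{\tau w}\le\frac1{3mn}.
\end{equation}
The following is Theorem~1 of \citet{gkss23}, with the logarithmic factors made explicit.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:slots} is a non-interactive linear sketching protocol that solves $\tau$-heavy hitter on every dataset with probability at least $1-\beta$. Each user sends $O(w\log(nd))$ bits and runs in time $O(w)$, and the server runs in time $O(w\log d)$ per round. In particular, communication and running time are $\tilde O(\lceil mn/\tau\rceil)$.
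\end{theorem}

The ceiling matters only when $\tau>mn$, and it reflects the fact that a message cannot be shorter than one bit. Remark~\ref{rem:small} removes it if cost is measured in expectation. The second theorem shows that the communication is optimal up to logarithmic factors in the regime $d\gg mnR$ considered by \citet{gkss23}.

\begin{theorem}\label{thm:lower}
Let $d\ge2mn$ and $1\le\tau\le mnR$. A linear sketching protocol, interactive or not, that solves $\tau$-heavy hitter on every dataset with probability at least $4/5$ must cost $\ell\ge mn/(6\tau)$ bits per user.
\end{theorem}

\paragraph{Slots and votes.}
A slot is an element of the ring $\ZZ_{n+1}\times\ZZ_d$, and a message is an element of $G_r=(\ZZ_{n+1}\times\ZZ_d)^w$. A user \emph{writes} $x$ in a slot by contributing $(1,x)$, and stays silent by contributing $(0,0)$. If the contributions of a round to a slot sum to $(1,x)$, we say that the slot \emph{votes} for $x$.

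\begin{algorithm}[ht]
\caption{Heavy hitters from random slots.}
\label{alg:slots}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the users' samples, and $k,w,p$ as in \eqref{eq:params}.
\FOR{$r\in[R]$}
\STATE Each user $i\in B_r$ fills each slot $j\in[w]$ independently, with fresh randomness:
\[
  Y_{i,j}=\begin{cases}
  (1,\text{ a uniformly random one of its $m_i$ samples}) & \text{with probability } p\,m_i,\\
  (0,0) & \text{otherwise.}
  \end{cases}
\]
\STATE For each $j\in[w]$, the server receives $\sum_{i\in B_r}Y_{i,j}$. If the sum has the form $(1,x)$, the server records a vote for $x$.
\ENDFOR
\STATE \textbf{Return:} the set $H$ of items with at least $k$ votes in total.
\end{algorithmic}
\end{algorithm}

The parameters are chosen so that a heavy item expects at least $2k$ votes and a light item at most $0.3k$.

\section{Conclusion}

Heavy hitters can be recovered from multi-round secure sums with near-optimal communication by sampling, discarding collisions and counting. The simplification comes from using the gap between heavy and light items to pay for collisions as well as for sampling noise. IBLTs keep an advantage on favorable data, since their size need only scale with the number of \emph{distinct} items in a round. The worst-case theorem does not require them.

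\appendix

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

Say that $x$ is \emph{misclassified} if it is heavy and not in $H$, or light and in $H$.

\begin{lemma}\label{lem:item}
Each item $x$ is misclassified with probability at most $\frac{10h(x)}{\tau}\,e^{-k/5}$.
\end{lemma}

We first deduce the theorem. By the lemma and a union bound over all $x$, the protocol fails with probability at most $\frac{10mnR}{\tau}e^{-k/5}\le\beta$. A message has $w$ slots of $O(\log(nd))$ bits, and a user fills a slot with one coin flip and at most one random array access. The server keeps the nonzero vote counts in a binary trie and appends an item to $H$ when its count reaches $k$. This takes $O(\log d)$ time per slot, and Theorem~\ref{thm:upper} follows.

\begin{proof}[Proof of Lemma~\ref{lem:item}]
The first coordinate of a summed slot counts the writers, and it cannot wrap around modulo $n+1$. So a slot votes for $x$ exactly when one user writes $x$ and all the others are silent. For a slot $s$ of round $r$, this has probability
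\[
  q_s=\sum_{i\in B_r}p\,h_i(x)\prod_{i'\in B_r\setminus\{i\}}(1-p\,m_{i'}).
\]
Each product is at most $1$ and at least $1-pmn\ge2/3$, so $\frac23p\,h^{(r)}(x)\le q_s\le p\,h^{(r)}(x)$. The $wR$ slots use independent randomness. Hence the number $V$ of votes for $x$ is a sum of independent Bernoulli variables. Since $wp=3k/\tau$, its mean $\mu=\sum_sq_s$ satisfies
\begin{equation}\label{eq:mean}
  \frac{2k\,h(x)}{\tau}\le\mu\le\frac{3k\,h(x)}{\tau}.
\end{equation}

If $x$ is heavy, then $\mu\ge2k$, and Markov's inequality gives
\[
  \Pr(V<k)\le2^k\,\EE\big[2^{-V}\big]
  =2^k\prod_s\Big(1-\frac{q_s}2\Big)
  \le2^ke^{-\mu/2}\le\Big(\frac2e\Big)^k.
\]
This proves the claim, as $2/e<e^{-1/5}$ and $10h(x)/\tau\ge1$.

If $x$ is light, a union bound over the sets $S$ of $k$ slots, together with $k!\ge(k/e)^k$, gives
\[
  \Pr(V\ge k)\le\sum_{|S|=k}\ \prod_{s\in S}q_s
  \le\frac{\mu^k}{k!}
  \le\Big(\frac{e\mu}{k}\Big)^k
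  \le\Big(\frac{10h(x)}{\tau}\Big)^k\Big(\frac{3e}{10}\Big)^k.
\]
This proves the claim, as $3e/10<0.816<e^{-1/5}$ and $10h(x)/\tau\le1$.
\end{proof}

\begin{remark}[Less than one slot per round]\label{rem:small}
Let $\rho=9kmn/\tau$. If $\rho\ge1$, rounding it up to $w$ costs at most a factor of two. If $\rho<1$, take $w=1$ and $p=1/(3mn)$, and use independent shared coins to run each round with probability $\rho$, sending nothing otherwise. The slots remain independent and $\rho p=3k/\tau$, so \eqref{eq:mean} and the tail bounds hold as before. The expected number of slots sent per user, and decoded per round, is then $\rho=\tilde O(mn/\tau)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Suppose first that $\tau\le mn$, and let $t=\lfloor mn/\lceil\tau\rceil\rfloor$. Then $1\le t\le d/2$ and $t\ge mn/(4\tau)$. For each set $T$ of $t$ items, fix a dataset in which the last round holds $\lceil\tau\rceil$ copies of each item of $T$ and there are no other samples. On this dataset the only correct output is $T$. By averaging, we can fix all the randomness of the protocol so that it is correct for at least $4/5$ of the sets $T$. The first $R-1$ rounds now run identically for every $T$, even if the protocol is interactive. The output is therefore a function of $Y^{(R)}$, which takes at most $2^\ell$ values. Hence
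\[
  2^\ell\ge\frac45\binom dt\ge\frac45\Big(\frac dt\Big)^t\ge\frac45\cdot2^t,
  \qquad\text{so}\qquad
  \ell\ge t-\frac13\ge\frac{2t}3\ge\frac{mn}{6\tau}.
\]

If $mn<\tau\le mnR$, it is enough to show $\ell\ge1$. This holds because a server that receives nothing cannot distinguish the empty dataset from one with $mnR$ copies of a single item. \qed

\end{document}
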